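# EFX for Easy and Difficult Chores When Some Chores Are Difficult for Everyone

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is open whether chores with bivalued costs can always be allocated so that the result is envy-free up to any chore (EFX), once there are five or more agents. We prove existence for every number $n$ of agents under two conditions. First, at least $n-1$ chores are difficult for everyone. Second, each agent's easy chores, with one of them removed, cost her no more than a single difficult chore. The ratio between the two costs may differ between agents, and the allocation can be computed in polynomial time.

Under the same conditions, EFX can fail once a third cost level is allowed, and it cannot always be combined with Pareto optimality. We also extend the result to instances in which some agents have many easy chores. We do not settle the unrestricted bivalued question.

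## 1 Introduction

When a team divides its shifts, or a household its tasks, members rarely report exact costs. They can usually say which tasks they find easy and which they find difficult. This leads to *bivalued* costs: agent $i$ has a set $E_i$ of easy chores that cost her $1$ each, and every other chore costs her $p_i>1$.

Ebadian, Peters, and Shah [2022], and independently Garg, Murhekar, and Qin [2022], showed that with a common ratio $p$ there is always an allocation that is Pareto optimal (PO) and envy-free up to one chore (EF1). Mahara [2026] has since proved this for all additive costs. Ebadian et al. also asked whether bivalued chores admit the stronger guarantee that we study here.

### 1.1 Envy-Freeness Up To Any Chore (EFX)

An allocation is EFX if no agent envies another after dropping any one of her own chores. For bivalued chores with a common ratio $p$, such allocations are known to exist when $n\le 4$ or $p\le2$.

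He and Tao [2026] showed that three cost levels are too many: for every $n\ge4$, there is such an instance without an EFX allocation. Their instances contain $n-1$ chores that are very costly for everyone. One agent receives none of these, and her bundle must *fill the gap*. It has to look as costly as a large chore to the others, without becoming too costly for her. In their instances this cannot be done.

Our main result is that this obstruction disappears with two cost levels, however the easy sets overlap. We consider the following conditions.

- **(C1)** At least $n-1$ chores are difficult for every agent.
- **(C2)** $|E_i|\le p_i+1$ for every agent $i$.

We show that (C1) and (C2) guarantee an EFX allocation for any number of agents (Theorem 3.1). Condition (C2) holds automatically for weakly lexicographic costs with two classes, where one difficult chore outweighs all easy chores together. In Section 4 we waive (C2) for agents who have enough easy chores that the remaining agents find difficult. These chores then also count towards (C1).

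The conclusion cannot be strengthened in two natural directions.

- *A third cost level.* The counterexamples of He and Tao have $n-1$ chores of the highest cost for everyone, and each agent's cheapest chores together cost less than one of these.
- *Efficiency.* He and Tao also give bivalued instances in which no EFX allocation is PO. These instances satisfy (C1) and (C2).

Our result falls short of a full answer to the question of Ebadian et al. Section 5 explains where each condition is used.

### 1.2 Related Work

**Exact EFX for chores.** Kobayashi, Mahara, and Sakamoto [2025] prove existence when there are at most $2n$ chores, a result that we use as a subroutine. They also treat instances where all agents but one rank the chores identically, and three agents with personalized bivalued costs. Existence is also known for costs in $\{0,1\}$ [Tao et al. 2025], for costs in $\{1,2\}$ [Lin, Wu, and Zhou 2025], and for two types of chores [Aziz et al. 2023].

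The closest work is that of He and Tao [2026], who prove existence for a common ratio when $n=4$ or $p\le 2$. For their Pareto counterexample they exhibit an EFX allocation in which one agent takes a chore that is easy only for the other group. Case 1 of our algorithm generalizes this move from two groups with disjoint easy sets to arbitrary set systems.

**Weakly lexicographic costs.** Hosseini, Mammadov, and Wąs [2024] compute EF1 and PO allocations of chores in this domain. To our knowledge, EFX existence is not known there, even with two classes.

**Approximations.** Additive chores always admit a 2-EFX allocation [Garg and Murhekar 2026], and no factor below $11/10$ can be guaranteed [Qin et al. 2026].

## 2 Preliminaries

For $k\in\mathbb N$, let $[k]=\{1,\dots,k\}$.

**Instances.** There is a set $N=[n]$ of agents and a set $M$ of $m$ chores. Agent $i$ has an easy set $E_i\subseteq M$ and a ratio $p_i>1$. Her cost for a bundle $B$ is
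$$c_i(B)=|B\cap E_i|+p_i\,|B\setminus E_i|.$$
Chores outside $E_i$ are *difficult* for $i$. The *common* chores are those in $H=M\setminus\bigcup_i E_i$.

**Allocations and fairness.** An allocation $\mathbf x=(\mathbf x_1,\dots,\mathbf x_n)$ is a partition of $M$. Let $\tau_i(B)=\max_{e\in B}c_i(B\setminus\{e\})$, with $\tau_i(\emptyset)=0$.

**Definition 2.1 (EFX).** An allocation $\mathbf x$ is EFX if $\tau_i(\mathbf x_i)\le c_i(\mathbf x_j)$ for all $i,j\in N$.

We use one result from the literature.

**Theorem 2.2 (Kobayashi, Mahara, and Sakamoto 2025).** For additive costs and at most twice as many chores as agents, an EFX allocation exists and can be computed in polynomial time.

**Lemma 2.3.** Suppose that a set $A$ of agents with bivalued costs has an EFX allocation $\mathbf y$ of $r$ chores, where $|A|\le r\le2|A|$. Then every bundle is nonempty, and $\tau_i(\mathbf y_i)\le p_i$ for all $i\in A$.

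*Proof.* If some bundle were empty, EFX would leave every agent with at most one chore, so $r<|A|$. Hence all bundles are nonempty.

If some bundle is a single chore, it costs each agent $i$ at most $p_i$, and the bound follows from EFX. Otherwise every bundle has exactly two chores, and the bound is immediate. ∎

## 3 EFX for Bivalued Chores

In this section we prove our main result.

**Theorem 3.1.** Every instance satisfying (C1) and (C2) has an EFX allocation, and one can be computed in polynomial time.

We first split the agents and the non-common chores into *blocks* and a remainder. We then distribute the common chores in one of three ways, depending on their number modulo $n$.

### 3.1 Blocks and Cores

For $R\subseteq M\setminus H$, write $E_i^R=E_i\cap R$.

**Definition 3.2 (Block).** A *block* of $R$ is a pair $(T,X)$, where $X$ is a nonempty inclusion-maximal member of $\{E_i^R: i\in N\}$ and $T=\{i:E_i^R=X\}$. Its *density* is $|X|/|T|$.

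Distinct blocks of $R$ have disjoint sets of agents. Every nonempty $E_i^R$ lies within some block, and therefore so does every chore of $R$.

Now let each agent spread one unit of weight evenly over her easy chores in $R$.

**Definition 3.3 (Support).** The *support* of a chore $e\in R$ is
$$w_R(e)=\sum_{i:\,e\in E_i}\frac1{|E_i^R|}.$$
The chore is *unsupported in $R$* if $w_R(e)<1$.

Removing other chores from $R$ can only increase the support of $e$. So a chore that is unsupported in $R'\subseteq R$ is also unsupported in $R$.

> **Algorithm 1: Block decomposition**
>
> 1. Set $R\gets M\setminus H$ and $k\gets0$.
> 2. While some chore is unsupported in $R$:
>    - Set $k\gets k+1$.
>    - Among the blocks of $R$ that contain an unsupported chore, let $(T_k,X_k)$ be one of maximum density.
>    - Set $R\gets R\setminus X_k$.
> 3. Return the blocks, the final set $R$, and $A=N\setminus(T_1\cup\dots\cup T_k)$.

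Write $t_a=|T_a|$ and $q_a=\lceil|X_a|/t_a\rceil$. Note that $q_a-1=\lfloor(|X_a|-1)/t_a\rfloor$.

**Lemma 3.4.** The output of Algorithm 1 has the following properties.

- **(B1)** The sets $T_a$ are pairwise disjoint. Every agent in $T_a$ finds all of $X_a$ easy, and all of $X_{a+1}\cup\dots\cup X_k\cup R$ difficult.
- **(B2)** Every agent outside $T_a$ finds some chore of $X_a$ difficult.
- **(B3)** $q_1\ge q_2\ge\dots\ge q_k$.
- **(B4)** Each $X_a$ contains a *core* $Y_a$ with $1\le|Y_a|\le q_a-1$ and the following property: any agent who finds all of $Y_a$ easy finds all of $X_{a+1}\cup\dots\cup X_k$ difficult.
- **(B5)** $|R|\le|A|$.

The cores can be computed in polynomial time.

*Proof.* Let $R_a$ be the set of remaining chores when block $a$ is chosen, and let $\sigma_a=|X_a|/t_a$. Call a block of $R_a$ a *candidate* if it contains a chore that is unsupported in $R_a$.

*(B1)* An agent $i\in T_a$ has $E_i^{R_a}=X_a$. Once $X_a$ is removed she has no easy chore left, so she belongs to no later block.

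*(B2)* If $X_a\subseteq E_i$, then $E_i^{R_a}=X_a$ by maximality, so $i\in T_a$.

*(B3)* Fix $a<k$ and $i\in T_{a+1}$. Choose a block $(T,X)$ of $R_a$ with $X\supseteq E_i^{R_a}\supseteq X_{a+1}$.

The set $X_{a+1}$ contains a chore that is unsupported in $R_{a+1}$, and hence in $R_a$. So $(T,X)$ is a candidate, and $|X|/|T|\le\sigma_a$.

Every agent in $T$ finds all of $X_{a+1}$ easy, so $T\subseteq T_{a+1}$ by (B2). Therefore $\sigma_{a+1}\le|X|/|T|\le\sigma_a$, which gives $q_{a+1}\le q_a$.

*(B4)* Choose $e\in X_a$ that is unsupported in $R_a$. Let $(T^1,X^1),\dots,(T^d,X^d)$ be the blocks of $R_a$ containing $e$, with $X^1=X_a$. All of them are candidates, so each has density at most $\sigma_a$. Their sets of agents are disjoint, and thus
$$1>w_{R_a}(e)\ge\sum_{h=1}^d\frac{|T^h|}{|X^h|}\ge\frac d{\sigma_a}.$$
Hence $d<\sigma_a$, that is, $d\le q_a-1$.

For each $h\ge2$, maximality lets us pick a chore $e_h\in X_a\setminus X^h$. Put $Y_a=\{e,e_2,\dots,e_d\}$.

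Suppose $Y_a\subseteq E_i$. Then $E_i^{R_a}$ lies within a block that contains $e$. This cannot be $X^h$ with $h\ge2$, because $e_h\notin X^h$. So $E_i^{R_a}\subseteq X_a$, and $i$ finds all later chores difficult.

*(B5)* At termination every chore of $R$ has support at least $1$. Hence
$$|R|\le\sum_{e\in R}w_R(e)=|\{i:E_i^R\neq\emptyset\}|\le|A|,$$
where the last step uses (B1). ∎

Properties (B3) and (B4) serve different purposes. By (B3), an agent can compare her share with the shares of earlier blocks simply by counting chores. By (B4), a core together with any chore from a later block contains a difficult chore for *every* agent. This is what fills the gap.

### 3.2 Algorithm

Let
$$\delta=|A|-|R|\ge0,\qquad D=\sum_{a=1}^k(t_a-1)=n-|A|-k,\qquad \kappa=\max\{k,1\}.$$
These numbers do not depend on how many common chores there are. Suppose that $|H|\ge\delta$. There are unique integers $\ell$ and $u$ with
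$$|H|=\delta+\ell n+u,\qquad 1-\kappa\le u\le n-\kappa. \tag{1}$$
We call $\ell$ the *level*. Since $|H|\ge\delta$, we have $\ell\ge0$, and $\ell\ge1$ if $u<0$. Also $u\le n-k=D+|A|$.

Splitting a set *evenly* means splitting it into parts whose sizes differ by at most one. We call the parts *shares*.

> **Algorithm 2: EFX for bivalued chores**
>
> Run Algorithm 1 and compute $\ell$ and $u$ from (1).
>
> **Case 1: $u<0$.** Let $j=-u\le k-1$.
> - For each $a\in[j]$, set aside a chore $z_a\in X_{a+1}\setminus Y_{a+1}$.
> - For each $a\in[k]$, split what remains of $X_a$ evenly among $T_a$, keeping $Y_a$ within one share.
> - Each agent in a block also gets $\ell$ common chores, with one exception for each $a\in[j]$: the holder of $Y_a$ gets $\ell-1$ common chores and $z_a$.
> - Each agent in $A$ gets $\ell$ common chores and one further chore. The further chores are those of $R$ and $\delta$ common ones.
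>
> **Case 2: $0\le u\le D$.** Start with $s_a=t_a$ for all $a$. Then, $u$ times, decrease by one the first $s_a$ that exceeds $1$.
> - In block $a$, choose $s_a$ agents. They split $X_a$ evenly and each get $\ell$ common chores.
> - The other agents of $T_a$ each get $\ell+1$ common chores.
> - The agents in $A$ are treated as in Case 1.
>
> **Case 3: $D<u\le D+|A|$.**
> - Treat the blocks as in Case 2, with $s_a=1$ for all $a$.
> - Let $\mathbf y$ be an EFX allocation to $A$ of $R$ together with $\delta+u-D$ common chores (Theorem 2.2).
> - Each $i\in A$ gets $\mathbf y_i$ and $\ell$ further common chores.

In each case exactly $\delta+\ell n+u=|H|$ common chores are used, so all chores are allocated. We prove a statement that is slightly stronger than Theorem 3.1.

**Proposition 3.5.** Suppose that (C2) holds and $|H|\ge\delta$. Then Algorithm 2 returns an EFX allocation $\mathbf x$. Moreover, every agent $i$ satisfies
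$$|\mathbf x_i|\ge\ell+1\qquad\text{and}\qquad\tau_i(\mathbf x_i)\le(\ell+1)p_i. \tag{2}$$

The proof treats the three cases in turn. We use two facts throughout.

- If $i\in T_a$ holds $\ell$ difficult chores and a nonempty share $S\subseteq X_a$, then (B1) and (C2) give
$$\tau_i(\mathbf x_i)=\ell p_i+|S|-1\le(\ell+1)p_i. \tag{3}$$
- An agent $i$ who holds exactly $\ell+1$ chores has $\tau_i(\mathbf x_i)\le\ell p_i$.

**Lemma 3.6.** Proposition 3.5 holds in Case 1.

*Proof.* We first check that the construction is possible. By (B4), $|Y_a|\le q_a-1<|X_a|$, so the chores $z_a$ exist.

Each block loses at most one chore. Hence every share of block $a$ has size $q_a-1$ or $q_a$. In particular, all shares are nonempty and $Y_a$ fits within one of them. Every bundle therefore has at least $\ell+1$ chores.

Next, we claim that every bundle contains at least $\ell$ chores that are difficult for any given agent $i$. This is clear unless the bundle contains some $z_b$. Such a bundle contains $\ell-1$ common chores and the set $Y_b\cup\{z_b\}$. By (B4), this set contains a chore that is difficult for $i$, which proves the claim.

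The agents in $A$ hold $\ell+1$ chores, so the claim shows that they satisfy EFX.

Now let $i\in T_a$. By (B1), she holds exactly $\ell$ difficult chores and a share, whether or not she holds $z_a$. By (3),
$$\tau_i(\mathbf x_i)\le\min\{\ell p_i+q_a-1,\ (\ell+1)p_i\}.$$
There are two kinds of bundles to compare with.

- A bundle in a block $b\le a$ has at least $\ell+q_b-1$ chores, and at least $\ell$ of them are difficult for $i$. By (B3), it costs her at least $\ell p_i+q_a-1$.
- A bundle in a block $b>a$, or the bundle of an agent in $A$, has at least $\ell+1$ chores. By (B1), all of them are difficult for $i$, so it costs her at least $(\ell+1)p_i$.

Thus $i$ satisfies EFX, and (2) holds for all agents. ∎

**Lemma 3.7.** Proposition 3.5 holds in Case 2.

*Proof.* Every share of block $a$ has at least $\lfloor|X_a|/t_a\rfloor\ge q_a-1\ge1$ chores. So every bundle has at least $\ell+1$ chores, including at least $\ell$ common ones. It follows that the agents who hold exactly $\ell+1$ chores satisfy EFX. This covers $A$ and all block agents without a share.

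Let $i\in T_a$ hold a share $S$. The following bundles contain at least $\ell+1$ chores that are difficult for $i$, so (3) shows that she satisfies EFX towards them:

- bundles of agents in $A$ or in later blocks, by (B1);
- bundles consisting of $\ell+1$ common chores;
- the bundle containing $X_b$, when $b<a$ and $s_b=1$, by (B2).

Each remaining bundle consists of $\ell$ common chores and a share $S'$. By (3), it suffices to show that $|S'|\ge|S|-1$.

If $S'$ belongs to block $a$, this holds because the split is even. Otherwise $S'$ belongs to a block $b<a$ with $s_b>1$. Then $s_a$ was never decreased, so $s_a=t_a$ and $|S|\le q_a$. By (B3),
$$|S'|\ge q_b-1\ge q_a-1\ge|S|-1.$$
The second bound in (2) follows from (3). ∎

**Lemma 3.8.** Proposition 3.5 holds in Case 3.

*Proof.* The allocation $\mathbf y$ distributes $|A|+u-D$ chores, a number between $|A|$ and $2|A|$. So Theorem 2.2 and Lemma 2.3 apply. Every $\mathbf y_i$ is nonempty, and hence every bundle of $\mathbf x$ has at least $\ell+1$ chores, including at least $\ell$ common ones. As before, block agents without a share satisfy EFX.

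Let $i\in T_a$ hold $X_a$. Every other bundle contains at least $\ell+1$ chores that are difficult for her. This follows from (B2) for bundles containing some $X_b$, follows from (B1) for bundles of agents in $A$, and is clear for the rest. By (3), she satisfies EFX.

Finally, let $i\in A$. Since $\mathbf y_i$ is nonempty and no chore costs her more than $p_i$,
$$\tau_i(\mathbf x_i)=\ell p_i+\tau_i(\mathbf y_i)\le(\ell+1)p_i,$$
where the inequality is Lemma 2.3. For $j\in A$ we have $c_i(\mathbf x_j)=\ell p_i+c_i(\mathbf y_j)$, so EFX carries over from $\mathbf y$. Every bundle in a block contains at least $\ell+1$ chores that are difficult for $i$, by (B2). So $i$ satisfies EFX. ∎

These three lemmas prove Proposition 3.5.

*Proof of Theorem 3.1.* If $M=H$, an even split of $M$ is EFX. Otherwise $k\ge1$ or $R\ne\emptyset$, and in both cases
$$\delta\le n-1\le|H|.$$
So Proposition 3.5 applies. Algorithm 1 runs for at most $n$ iterations by (B1). Each iteration takes polynomial time, as does the rest of Algorithm 2. ∎

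**Example 3.9.** Consider the four-agent Pareto counterexample of He and Tao [2026]. There are three common chores. Agents 1 and 2 find $b_1,b_2,b_3$ easy, and agents 3 and 4 find $d_1,d_2,d_3$ easy.

Each easy chore has support $2/3$, so there are two blocks, each with a core of size one, and $\delta=0$. Equation (1) gives $\ell=1$ and $u=-1$.

Case 1 may give $\{b_1,b_2,d_1\}$ to agent 1. Each other agent then gets one common chore and one of her own easy chores. Agent 1's bundle contains a difficult chore for everyone, although it contains no common chore.

## 4 Agents with Many Easy Chores

The bounds in (2) let us add agents who violate (C2), and let their easy chores play the role of common chores.

**Theorem 4.1.** Let $V\subsetneq N$, and let $G$ be the set of chores that are difficult for all agents outside $V$. Suppose that:

1. $|G|\ge n-1$;
2. $|E_i|\le p_i+1$ for all $i\notin V$;
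3. there are pairwise disjoint sets $Z_i\subseteq E_i\cap G$ for $i\in V$, each of size $\lfloor m/n\rfloor+1$.

Then an EFX allocation exists. Given $V$, one can be computed in polynomial time.

*Proof.* If $V=\emptyset$, this is Theorem 3.1. If $m\le n$, give each agent at most one chore. So assume that $V\neq\emptyset$ and $m>n$.

Run Algorithm 1 on the agents $N'=N\setminus V$, whose common chores are those in $G$, and let $\delta$ be as before. We claim that $\delta+|V|\le|G|$. If $G\ne M$, then $\delta\le|N'|-1$, and the claim follows from condition 1. If $G=M$, then $\delta+|V|=n<m=|G|$.

For $0\le y\le|G|-\delta$, let $\ell(y)$ be the level that (1) gives for $N'$ when there are $|G|-y$ common chores. Increasing $y$ by one lowers $\ell(y)$ by at most one, and $\ell(|G|-\delta)=0$. So there is a least $y$ with
$$y\ge(\ell(y)+1)|V|.$$
Put $\ell=\ell(y)$. We have $y\ge1$, and minimality gives $y-1<(\ell+2)|V|$. Therefore
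$$(\ell+1)|V|\le y\le(\ell+2)|V|.$$

Remove any $y$ chores of $G$. By Proposition 3.5, the remaining chores have an EFX allocation to $N'$ that satisfies (2). In particular, $m\ge y+(\ell+1)|N'|\ge(\ell+1)n$, so $\ell+2\le\lfloor m/n\rfloor+1$.

We may therefore choose the $y$ removed chores by giving each $i\in V$ either $\ell+1$ or $\ell+2$ chores from $Z_i$. Every bundle now has at least $\ell+1$ chores.

An agent $i\in V$ holds only easy chores, so $\tau_i(\mathbf x_i)\le\ell+1$, and she satisfies EFX. For an agent $i\in N'$, every bundle held in $V$ costs at least $(\ell+1)p_i\ge\tau_i(\mathbf x_i)$. So she satisfies EFX as well.

The sets $Z_i$ can be found by bipartite matching. ∎

## 5 Discussion

We have shown that the gap-filling obstruction to EFX cannot arise with two cost levels under (C1) and (C2), for any number of agents and any pattern of easy sets. The main tool is the support of a chore. It gives a decomposition in which densities decrease and every block has a small core.

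The unrestricted bivalued question remains open, and each of our conditions marks a specific difficulty.

Condition (C1) is used only to ensure that $|H|\ge\delta$. It can fail badly without common chores. If one agent finds everything easy, her block may absorb all chores and leave none for the others. Such an agent must take only a small part of her easy set, and she must then not envy the holders of the rest. Theorem 4.1 handles this only when enough of her chores are difficult for the remaining agents.

Condition (C2) is used only in (3), which allows a single agent to take a whole block. Without it, a block may need several such agents, and (B2) no longer guarantees that each of their bundles contains a difficult chore for every outsider.

Removing (C1) would settle EFX for weakly lexicographic chores with two classes. Removing both conditions would answer the question of Ebadian, Peters, and Shah.

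## References

- H. Aziz, J. Lindsay, A. Ritossa, and M. Suzuki. 2023. Fair allocation of two types of chores. *AAMAS*.
- S. Ebadian, D. Peters, and N. Shah. 2022. How to fairly allocate easy and difficult chores. *AAMAS*.
- J. Garg and A. Murhekar. 2026. Existence of 2-EFX allocations of chores.
- J. Garg, A. Murhekar, and J. Qin. 2022. Fair and efficient allocations of chores under bivalued preferences. *AAAI*.
- W. He and B. Tao. 2026. EFX for additive chores: Nonexistence, Pareto incompatibility, and bi-valued existence. arXiv:2606.08872.
- H. Hosseini, A. Mammadov, and T. Wąs. 2024. Almost envy-freeness under weakly lexicographic preferences. arXiv:2404.19740.
- Y. Kobayashi, R. Mahara, and S. Sakamoto. 2025. EFX allocations for indivisible chores: Matching-based approach. *Theoretical Computer Science*. arXiv:2305.04168.
- Z. Lin, X. Wu, and S. Zhou. 2025. Approximately EFX and fPO allocations for bivalued chores.
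- R. Mahara. 2026. Existence of fair and efficient allocation of indivisible chores. *SODA*.
- G. Qin, Q. Fang, M. Li, W. Liu, and X. Chen. 2026. Polynomial-time approximate EFX for chores via flow and matching. arXiv:2611.07468.
- B. Tao, X. Wu, Z. Yu, and S. Zhou. 2025. On the existence of EFX (and Pareto-optimal) allocations for binary chores. *Theoretical Computer Science*.
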